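\documentclass[12pt, a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Kc}{K^{\mathrm{cycl}}}
\newcommand{\Qc}{\QQ^{\mathrm{cycl}}}
\newcommand{\house}[1]{{\overline{\lvert #1\rvert}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Val}{Val}

\title[Small cyclotomic integers: an elementary proof]{An elementary proof of the classification of small cyclotomic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
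\subjclass[2020]{Primary 11R18; secondary 11R06}
\keywords{Cyclotomic integers, house, Loxton's theorem}

\begin{document}

\begin{abstract}
Bajpai, Das, Kedlaya, and Mello proved that the cyclotomic integers whose conjugates lie in a given closed disc about the origin are exactly the values of finitely many polynomials at roots of unity, and that the houses of cyclotomic integers form a well-ordered set. We give a short, self-contained proof of both results and of their extensions to number fields with bounds at all places. Equidistribution is replaced by two formulas which recover a coefficient of a polynomial from the conjugates of one of its values. The other input, Loxton's theorem, is proved in under a page in an explicit form: a cyclotomic integer of house $x$ is a sum of at most $x^8$ roots of unity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1965, Robinson \cite{robinson} asked which cyclotomic integers have all of their conjugates small. Cassels \cite{cassels} gave an answer for the bound $\sqrt5$, and Bajpai, Das, Kedlaya, and Mello \cite{BDKM} recently showed that an answer of the same shape exists for every bound. The purpose of this paper is to prove their theorem from first principles.

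We first fix notation. Let $\mu$ be the group of all roots of unity and $\mu_N$ its subgroup of order $N$. For a number field $K$, put $\Kc=K(\mu)$. The \emph{cyclotomic integers} are the elements of $\ZZ[\mu]$, which is the ring of integers of $\Qc$. The \emph{house} $\house{\alpha}$ of an algebraic number $\alpha$ is the largest absolute value of a complex conjugate of $\alpha$, and its square is called the \emph{castle} in \cite{BDKLLLM}. For a Laurent polynomial $P$ in $n\geq0$ variables, we write
\[
\Val(P)=\{P(\xi)\colon \xi\in\mu^n\}
\]
and call the elements of this set the \emph{values} of $P$.

The model for the classification is \cite[Theorem~I]{cassels}, whose exceptional set was determined in \cite{BDKLLLM}. We quote it only for context.

\begin{theorem}[Cassels]
Up to multiplication by roots of unity, and with finitely many exceptions, the cyclotomic integers of castle less than $5.01$ are the values of
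\[
1+z,\qquad 1+z-z^{-1},\qquad (\zeta_5+\zeta_5^4)+(\zeta_5^2+\zeta_5^3)z,
\]
where $\zeta_5$ is a primitive fifth root of unity.
\end{theorem}

The two statements that we reprove are \cite[Theorems~1.2 and~1.3]{BDKM}.

\begin{theorem}[Bajpai--Das--Kedlaya--Mello]\label{T:classification}
Given a real number $C>0$, there are finitely many polynomials $P_1,\dots,P_k$ with coefficients in $\ZZ[\mu]$ such that
\[
\{\alpha\in\ZZ[\mu]\colon \house{\alpha}^2\leq C\}=\Val(P_1)\cup\dots\cup\Val(P_k).
\]
\end{theorem}

\begin{theorem}[Bajpai--Das--Kedlaya--Mello]\label{T:gap}
Every real number $C>0$ is the left endpoint of a nonempty open interval which contains no castle of a cyclotomic integer.
\end{theorem}

Theorem~\ref{T:gap} says that the set of castles is well-ordered. For $C=5$, an explicit interval was found by Robinson and Wurtz \cite{RW}. Mazur, Rubin, and Shlapentokh \cite{MRS} have used the general case to prove that the ring of integers of every abelian extension of $\QQ$ has an undecidable first-order theory.

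The argument of \cite{BDKM} takes as inputs Loxton's theorem \cite{loxton} and the equidistribution theorem of Bilu and Yuan \cite{bilu,yuan}. At finite places it uses equidistribution on Berkovich spaces, together with Laurent's theorem \cite{laurent}. We keep its overall plan, which is to cover the small integers by the values of linear forms and then restrict these forms to torsion cosets. However, we assume none of those theorems. The proof has three steps.
\begin{enumerate}
\item A cyclotomic integer $\alpha$ is a sum of at most $\house{\alpha}^8$ roots of unity (\S\ref{sec:loxton}). The induction proving this reduces to the triangle inequality and the inequality of arithmetic and geometric means.
\item If one value of $P$ has house greater than $c$, then so does its value at every point outside finitely many proper torsion cosets (\S\ref{sec:averages}). Indeed, some power $P^r$ has a coefficient of house greater than $c^r$, and a single Galois average detects that coefficient. No measures or sequences of points are needed.
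\item One induction on the number of variables then gives both theorems (\S\ref{sec:classification}).
\end{enumerate}

Several ingredients are borrowed. Step (1) uses two identities of Cassels \cite[\S3]{cassels} and follows Loxton's strategy of removing one prime at a time. Loxton's own bound, $O_\epsilon(\house{\alpha}^{2+\epsilon})$, is asymptotically much sharper; our contribution is the short estimate that becomes available if one accepts a larger exponent. Step (2) combines the classical bound for Gaussian periods with the familiar device of taking high powers to absorb a polynomial loss. Loxton's theorem and Galois averages were used earlier in \cite{CMS,MOS} to study the set of mean squares of conjugates.

In \S\ref{sec:nonarchimedean} we carry out step (2) at finite places by a Vandermonde argument. This yields the most general theorems of \cite{BDKM}, over an arbitrary number field. In \S\ref{sec:effectivity} we comment on effectivity.

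\section{Loxton's theorem}\label{sec:loxton}

For $\alpha\in\ZZ[\mu]$, let $\N(\alpha)$ be the least number of roots of unity, repetitions allowed, with sum $\alpha$. The function $\N$ is subadditive and is unchanged under multiplication by a root of unity, in particular by $-1$. Let $\M(\alpha)$ be the mean of $|\sigma\alpha|^2$ over the complex embeddings $\sigma$ of any number field containing $\alpha$.

\begin{theorem}\label{T:loxton}
Every cyclotomic integer $\alpha$ satisfies $\N(\alpha)\leq\M(\alpha)^4\leq\house{\alpha}^8$.
\end{theorem}

\begin{proof}
The second inequality is clear. We prove the first for $\alpha\in\ZZ[\mu_N]$ by induction on $N$, the case $N=1$ being trivial. Let $N=pm$ with $p$ prime. Let $\zeta$ be a root of unity of order $N$ if $p\mid m$, and of order $p$ otherwise. We can write
\[
\alpha=\sum_{i=0}^{p-1}\alpha_i\zeta^i,\qquad \alpha_i\in\ZZ[\mu_m].
\]
We compute $\M(\alpha)$ by averaging first over the extensions of each embedding of $\QQ(\mu_m)$, using Parseval's identity
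\begin{equation}\label{eq:parseval}
\sum_{\theta^p=1}\Bigl|\sum_{i=0}^{p-1}x_i\theta^i\Bigr|^2=p\sum_{i=0}^{p-1}|x_i|^2\qquad(x_i\in\CC).
\end{equation}

Suppose that $p\mid m$. The conjugates of $\zeta$ over $\QQ(\mu_m)$ are the $\theta\zeta$ with $\theta^p=1$, so \eqref{eq:parseval} gives $\M(\alpha)=\sum_i\M(\alpha_i)$. Hence
\[
\N(\alpha)\leq\sum_i\N(\alpha_i)\leq\sum_i\M(\alpha_i)^4\leq\M(\alpha)^4.
\]

Suppose that $p\nmid m$. We may assume $p\geq3$, as otherwise $\alpha\in\ZZ[\mu_m]$. The conjugates of $\zeta$ over $\QQ(\mu_m)$ are now the $\theta\neq1$ with $\theta^p=1$. Omitting the term $\theta=1$ from \eqref{eq:parseval} leaves $p\sum_i|x_i|^2-|\sum_ix_i|^2=\frac12\sum_{i,j}|x_i-x_j|^2$, and so
\begin{equation}\label{eq:cassels}
2(p-1)\M(\alpha)=\sum_{i,j}\M(\alpha_i-\alpha_j).
\end{equation}
Consider the symmetric matrix with entries $d_{ij}=\N(\alpha_i-\alpha_j)$. Let $s$ be its smallest row sum and $D=d_{ab}$ its largest entry. Since $\alpha=\sum_j(\alpha_j-\alpha_i)\zeta^j$ for every $i$, we have $\N(\alpha)\leq s$. We may therefore assume $D>0$, so that $a\neq b$.

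By subadditivity, $d_{ia}+d_{ib}\geq D$ for every $i$. This shows that $s\geq D$. Summed over $i$, it also shows that rows $a$ and $b$ together have sum at least $pD$. Thus
\[
\sum_{i,j}d_{ij}\;\geq\;pD+(p-2)s\;\geq\;2(p-1)\,\frac{3D+s}{4}\;\geq\;2(p-1)D^{3/4}s^{1/4},
\]
where the middle inequality is a rearrangement of $(p-3)(s-D)\geq0$. By the induction hypothesis, $\M(\alpha_i-\alpha_j)\geq d_{ij}^{1/4}\geq D^{-3/4}d_{ij}$. Substituting into \eqref{eq:cassels} gives $\M(\alpha)\geq s^{1/4}\geq\N(\alpha)^{1/4}$.
\end{proof}

\section{Galois averages on tori}\label{sec:averages}

From now on, fix a number field $K$. For Theorems~\ref{T:classification} and~\ref{T:gap} it suffices to take $K=\QQ$. Absolute values are normalized to extend the usual ones on $\QQ$. For a place $v$ of $K$ and $\alpha\in\Kc$, put
\[
\|\alpha\|_v=\max_{w\mid v}|\alpha|_w,
\]
where $w$ runs over the places of $\Kc$ above $v$. This function is subadditive and submultiplicative, and $\|\alpha^r\|_v=\|\alpha\|_v^r$ for $r\geq1$. It is invariant under $\Gal(\Kc/K)$ and under multiplication by $\mu$. The house of $\alpha$ is the maximum of $\|\alpha\|_v$ over the archimedean $v$.

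For a finite extension $F$ of $K$ inside $\Kc$, let $T_F(\alpha)$ be the mean of the conjugates of $\alpha$ over $F$. The map $T_F\colon\Kc\to F$ is $F$-linear and fixes $F$. For archimedean $v$, the triangle inequality gives $\|T_F(\alpha)\|_v\leq\|\alpha\|_v$.

\begin{lemma}\label{L:period}
If $\omega\in\mu$ has order $N$, then $\house{T_F(\omega)}\leq[F:\QQ]\sqrt N/\varphi(N)$. In particular, this house tends to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The group $H=\Gal(F(\omega)/F)\subseteq(\ZZ/N\ZZ)^\times$ has order $h\geq\varphi(N)/[F:\QQ]$. For $\theta\in\CC$ with $\theta^N=1$, put $g(\theta)=\sum_{u\in H}\theta^u$. Each complex conjugate of $T_F(\omega)$ equals $g(\theta_0)/h$ for some $\theta_0$ of order $N$. By Parseval's identity, $\sum_\theta|g(\theta)|^2=Nh$. Since $g$ takes the value $g(\theta_0)$ at the $h$ distinct points $\theta_0^u$ with $u\in H$, we get $|g(\theta_0)|^2\leq N$.
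\end{proof}

\begin{definition}
For $a\in\ZZ^n$, write $z^a=z_1^{a_1}\cdots z_n^{a_n}$. A \emph{hyperplane} in $\mu^n$ is a set $\{\xi\colon\xi^a=\omega\}$, where $a\in\ZZ^n$ is primitive and $\omega\in\mu$. A subset of $\mu^n$ is \emph{negligible} if finitely many hyperplanes cover it. For $n=0$, this means that the subset is empty.
\end{definition}

If $a\neq0$ and $\Omega\subset\mu$ is finite, then $\{\xi\colon\xi^a\in\Omega\}$ is negligible: write $a$ as a multiple of a primitive vector and extract roots.

\begin{lemma}\label{L:dichotomy}
Let $v$ be an archimedean place of $K$, let $c>0$, and let $P$ be a Laurent polynomial over $\Kc$ in $n$ variables. Then the set
\[
X=\{\xi\in\mu^n\colon\|P(\xi)\|_v\leq c\}
\]
is either all of $\mu^n$ or negligible.
\end{lemma}

\begin{proof}
Suppose that $\|P(\zeta)\|_v>c$ for some $\zeta\in\mu^n$. The ratio $\|P(\zeta)^r\|_v/c^r$ grows exponentially with $r$, whereas $P^r$ has only $O(r^n)$ terms. By the triangle inequality, we can therefore fix $r$ such that $P^r=\sum_{a\in A}q_az^a$ (with $A$ finite) has a coefficient $q_b$ with $\|q_b\|_v>c^r$.

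Let $F$ be the field generated over $K$ by the $q_a$. For every $\xi\in\mu^n$,
\[
q_b=T_F\bigl(\xi^{-b}P(\xi)^r\bigr)-\sum_{a\neq b}q_a\,T_F(\xi^{a-b}).
\]
For $\xi\in X$, it follows that
\[
0<\|q_b\|_v-c^r\leq\sum_{a\neq b}\|q_a\|_v\,\|T_F(\xi^{a-b})\|_v.
\]
By Lemma~\ref{L:period}, at least one $\xi^{a-b}$ with $a\in A\setminus\{b\}$ then has order bounded independently of $\xi$. Hence $X$ is negligible.
\end{proof}

\section{Classification}\label{sec:classification}

Let $V$ be a set of archimedean places of $K$, and fix $c_v>0$ for each $v\in V$. For $\epsilon\geq0$, put
\[
B_\epsilon=\{\alpha\in\Kc\colon\|\alpha\|_v\leq c_v+\epsilon\text{ for all }v\in V\}.
\]

\begin{lemma}\label{L:induction}
For every Laurent polynomial $P$ over $\Kc$, there exist $\epsilon>0$ and finitely many polynomials $Q_i$ over $\Kc$ such that
\[
\Val(P)\cap B_\epsilon\;\subseteq\;\bigcup_i\Val(Q_i)\;\subseteq\;B_0.
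\]
If $P$ has coefficients in $\ZZ[\mu]$, then the $Q_i$ may be chosen with coefficients in $\ZZ[\mu]$.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of variables. If $\Val(P)\subseteq B_0$, take any $\epsilon$ and the single polynomial $Q=(z_0z_1\cdots z_n)^kP$, where $z_0$ is a new variable and $k\geq1$ is large enough to clear negative exponents. This works because $\Val(Q)=\mu\cdot\Val(P)$.

Otherwise, some value $\alpha$ of $P$ satisfies $\|\alpha\|_v>c_v+\delta$ for some $v\in V$ and $\delta>0$. By Lemma~\ref{L:dichotomy}, the points $\xi$ with $P(\xi)\in B_\delta$ lie on finitely many hyperplanes. (If $n=0$, there are no such points and no hyperplanes.) A primitive vector extends to a basis of $\ZZ^n$, so each hyperplane becomes $z_n=\omega$ after an invertible monomial change of variables. Substituting $\omega$ for $z_n$ gives a Laurent polynomial in $n-1$ variables whose values are those taken by $P$ on the hyperplane. Its coefficients lie in $\ZZ[\mu]$ if those of $P$ do. Apply the induction hypothesis to each of these Laurent polynomials, collect the resulting $Q_i$, and let $\epsilon$ be the minimum of $\delta$ and the resulting constants.
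\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:classification} and~\ref{T:gap}]
Take $K=\QQ$, $V=\{\infty\}$, and $c_\infty=c=\sqrt C$. By Theorem~\ref{T:loxton}, every cyclotomic integer of house at most $c+1$ is a value of one of the forms $z_1+\dots+z_n$ with $0\leq n\leq(c+1)^8$. Applying Lemma~\ref{L:induction} to each of these forms, we obtain $\epsilon\in(0,1]$ and finitely many polynomials $Q_i$ over $\ZZ[\mu]$ with
\[
\{\alpha\in\ZZ[\mu]\colon\house{\alpha}\leq c+\epsilon\}\;\subseteq\;\bigcup_i\Val(Q_i)\;\subseteq\;\{\alpha\in\ZZ[\mu]\colon\house{\alpha}\leq c\}.
\]
The three sets are therefore equal, which proves both theorems.
\end{proof}

\section{Nonarchimedean analogue}\label{sec:nonarchimedean}

At a finite place, averaging can increase absolute values. We therefore isolate a coefficient by taking an integral linear combination of conjugates instead. The combination is the one used to invert a Vandermonde matrix. For related results on $p$-adic values of polynomials at torsion points, see \cite{TV,schefer}.

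\begin{lemma}\label{L:finite}
Lemma~\ref{L:dichotomy} also holds when $v$ is nonarchimedean. Consequently, Lemma~\ref{L:induction} holds for an arbitrary set $V$ of places of $K$.
\end{lemma}

\begin{proof}
Write $P=\sum_{a\in A}q_az^a$ with $\#A=t$, and suppose that $X\neq\mu^n$. By the ultrametric inequality, $|q_b|_w>c$ for some $b\in A$ and some $w\mid v$.

Let $F$ be the field generated over $K$ by the $q_a$. The action on $\mu$ identifies $\Gal(\Kc/F)$ with an open subgroup of $\widehat\ZZ^\times$. Choose a positive multiple $R$ of $t!$ such that this subgroup contains every unit congruent to $1$ modulo $R$. Define $m\in\widehat\ZZ=\prod_\ell\ZZ_\ell$ by
\[
m_\ell=R\quad\text{if }\ell\mid R,\qquad\qquad m_\ell=1\quad\text{if }\ell\nmid R.
\]
For $0\leq j<t$, the element $1+jm$ is congruent to $1$ modulo $R$. It is a unit, because at a prime $\ell\nmid R$ its component is $1+j\leq t<\ell$.

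Now let $\xi\in X$ and put $\eta=\xi^m$. For $0\leq j<t$, the number $P(\xi\eta^j)=P(\xi^{1+jm})$ is conjugate to $P(\xi)$ over $F$, so $|P(\xi\eta^j)|_w\leq c$. The polynomial
\[
f(Y)=\prod_{a\in A\setminus\{b\}}(Y-\eta^a)=\sum_{j=0}^{t-1}f_jY^j
\]
has coefficients in $\ZZ[\mu]$, and
\[
\sum_{j=0}^{t-1}f_jP(\xi\eta^j)=\sum_{a\in A}q_a\xi^af(\eta^a)=q_b\xi^b\prod_{a\neq b}(\eta^b-\eta^a).
\]
Taking absolute values gives
\begin{equation}\label{eq:product}
\prod_{a\neq b}|1-\eta^{a-b}|_w\leq c/|q_b|_w<1.
\end{equation}
Let $p$ be the residue characteristic of $w$. For $1\neq\omega\in\mu$, recall that $|1-\omega|_w$ equals $p^{-1/\varphi(p^e)}$ if $\omega$ has order $p^e$, and equals $1$ otherwise. It thus tends to $1$ as the order of $\omega$ tends to infinity. By \eqref{eq:product}, some $(\xi^{a-b})^m$ with $a\in A\setminus\{b\}$ lies in a finite set independent of $\xi$. The endomorphism $\omega\mapsto\omega^m$ of $\mu$ has finite kernel $\mu_R$, so $\xi^{a-b}$ also lies in a finite set independent of $\xi$. Hence $X$ is negligible.

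The proof of Lemma~\ref{L:induction} uses nothing about $V$ except that Lemma~\ref{L:dichotomy} holds at each of its places. This gives the second assertion.
\end{proof}

As in \cite{BDKM}, a tuple $\mathbf C=(C_v)_v$ of positive real numbers, indexed by the places of $K$, is \emph{valid} if $C_v=1$ for all but finitely many $v$. An element $\alpha\in\Kc$ is \emph{$\mathbf C$-bounded} if $\|\alpha\|_v\leq C_v$ for all $v$. The following passage from $\QQ$ to $K$ is essentially that of Dvornicich and Zannier \cite[Theorem~L]{DZ}.

\begin{lemma}\label{L:cover}
For each valid $\mathbf C$, there are finitely many linear forms over $\Kc$ whose values include all $\mathbf C$-bounded elements.
\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots,b_d$ of $\Kc$ over $\Qc$. After multiplying it by a suitable positive integer, we may assume that $b_i\alpha$ is an algebraic integer for all $i$ and all $\mathbf C$-bounded $\alpha$. Let $e_1,\dots,e_d$ be the dual basis for the trace $\Tr\colon\Kc\to\Qc$, so that
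\[
\alpha=\sum_{i=1}^d\Tr(b_i\alpha)\,e_i.
\]
If $\alpha$ is $\mathbf C$-bounded, then $\Tr(b_i\alpha)$ is a cyclotomic integer of house at most $d\,\house{b_i}\max_{v\mid\infty}C_v$. By Theorem~\ref{T:loxton}, it is a sum of $n_i$ roots of unity, with $n_i$ bounded independently of $\alpha$. So $\alpha$ is a value of one of finitely many forms $\sum_ie_i(z_{i,1}+\dots+z_{i,n_i})$.
\end{proof}

\begin{theorem}\label{T:general}
Let $K$ be a number field and $\mathbf C$ a valid tuple.
\begin{enumerate}
\item[(a)] The set of $\mathbf C$-bounded elements of $\Kc$ equals $\bigcup_i\Val(Q_i)$ for finitely many polynomials $Q_i$ over $\Kc$.
\item[(b)] For each finite set $S$ of places of $K$, there exists $\epsilon>0$ such that every $\alpha\in\Kc$ satisfying
\begin{equation}\label{eq:relaxed}
\|\alpha\|_v\leq C_v+\epsilon\quad(v\in S),\qquad\|\alpha\|_v\leq C_v\quad(v\notin S)
\end{equation}
is $\mathbf C$-bounded.
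\end{enumerate}
\end{theorem}

\begin{proof}
Fix $S$, and form a valid tuple $\mathbf C'$ by adding $1$ to $C_v$ for each $v\in S$. Take the linear forms given by Lemma~\ref{L:cover} for $\mathbf C'$. Apply Lemma~\ref{L:induction} to each of them, with $V$ the set of all places and $c_v=C_v$, as Lemma~\ref{L:finite} allows. We obtain finitely many polynomials $Q_i$, all of whose values are $\mathbf C$-bounded, and a common $\epsilon\in(0,1]$. An element satisfying \eqref{eq:relaxed} is $\mathbf C'$-bounded and lies in $B_\epsilon$, so it is a value of some $Q_i$. This proves (b). Since every $\mathbf C$-bounded element satisfies \eqref{eq:relaxed}, it also proves (a).
\end{proof}

Part (a) is \cite[Theorem~5.6]{BDKM}. Part (b), applied with $C_v$ replaced by $1$ for $v\notin S$, gives the uniform semicontinuity theorem \cite[Theorem~5.7]{BDKM}. Taking $S$ to be the set of archimedean places, with $C_v=\sqrt C$ on $S$ and $C_v=1$ elsewhere, gives the results on algebraic integers of $\Kc$ in \cite[Theorems~4.6 and~4.7]{BDKM}.

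\section{Remarks on effectivity}\label{sec:effectivity}

According to \cite[\S6]{BDKM}, the classification can be made effective by extracting an explicit bound from Loxton's proof and using a quantitative equidistribution theorem. Neither is needed here. Theorem~\ref{T:loxton} is explicit, and the hyperplanes in Lemmas~\ref{L:dichotomy} and~\ref{L:finite} can be computed from the displayed inequalities.

When the bounds $c_v$ are real algebraic numbers, the induction in Lemma~\ref{L:induction} is therefore an algorithm, provided that we can decide whether $\Val(P)\subseteq B_0$. At an archimedean place, the density of $\mu$ in the unit circle turns this into finitely many polynomial inequalities on a product of circles, which Tarski's procedure \cite{tarski} decides. The same density shows that $\mu^n$ is not negligible. Hence, by the proof of Lemma~\ref{L:finite}, the condition at a finite place $v$ is that every coefficient $q$ of $P$ satisfies $\|q\|_v\leq c_v$. For a valid tuple, this needs checking at only finitely many places. If the inclusion fails, a search through $\mu^n$ finds a value outside $B_0$, and hence a suitable $\delta$. We make no claim that this algorithm is practical.

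\end{document}
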